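\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FM}{\mathfrak{M}}
\newcommand{\BM}{\mathbf{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\cplus}{\mathbf{C}_+}
\newcommand{\cminus}{\mathbf{C}_-}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}

\title[Quiver varieties and Hilbert schemes by linear algebra]
{Quiver varieties and Hilbert schemes\\ by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

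\begin{document}

\begin{abstract}
Let $\Gamma\subset SL_2(\C)$ be a finite group, $X=\C^2$, and $X_\Gamma$ the
minimal resolution of $X/\Gamma$. We give an elementary proof of Kuznetsov's
theorem, which realizes the Hilbert scheme $X_\Gamma^{[n]}$ and the equivariant
Hilbert scheme $X^{\Gamma[n]}$ as quiver varieties differing only in the
stability parameter. An estimate for the rank of the symplectic form shows that
unions of $n$ free orbits are dense in the quiver variety. It follows that the
matrices of a semistable representation break into commuting $n\times n$ blocks,
and these blocks define the corresponding subscheme of $X_\Gamma$.
\end{abstract}

\maketitle

\section{Introduction}

A finite subgroup $\Gamma\subset SL_2(\C)$ acting on $X=\C^2$ gives rise to two
Hilbert schemes. One is $X^{\Gamma[n]}$, which parametrizes the invariant ideals
of $\C[X]$ whose quotient is the sum of $n$ copies of the regular
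representation~$R$. The other is the Hilbert scheme $X_\Gamma^{[n]}$ of $n$
points on the minimal resolution of $X/\Gamma$. Let $R_0,\dots,R_{d-1}$ be the
irreducible representations of $\Gamma$, with $R_0$ trivial, and put
$\bv^0=(\dim R_k)_k$ and $\bw^0=(1,0,\dots,0)$. For $\zeta\in\R^d$ and a
representation $U$ write $\zeta(U)=\sum_k\zeta^k\dim\Hom_\Gamma(R_k,U)$, and
consider the cones
\begin{align*}
\cplus&=\{\zeta\mid \zeta^k>0\text{ for all }k\},\\
\cminus(m)&=\{\zeta\mid \zeta(R)>0,\ \ \zeta^k>m\,\zeta(R)\text{ for all }k\ne0\}.
\end{align*}
The main theorem of Kuznetsov's paper \cite{Ku} describes the Nakajima quiver
varieties of the McKay graph for these parameters:
$$
\FM_{(0,\zeta)}(n\bv^0,\bw^0)\cong
\begin{cases}
X^{\Gamma[n]}&\text{if }\zeta\in\cplus,\\
X_\Gamma^{[n]}&\text{if }\zeta\in\cminus(n).
\end{cases}
$$
The first isomorphism is easy and appeared earlier \cite{VV,W}. The substance is
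in the second, which was also known to Haiman and to Nakajima. This note gives a
short proof of the theorem for every $\Gamma$ and $n$. For $n=0$ both sides are
points, so we take $n\ge1$. We obtain the second isomorphism on the larger cone
$\cminus(n-1)\supset\cminus(n)$, which is the chamber found in~\cite{BC}.

The proof in \cite{Ku} attaches a quiver representation $\rho(Z)$ to a subscheme
$Z\subset X_\Gamma$, and establishes its stability by an induction involving the
derived McKay equivalence of \cite{KV}. To see that $Z\mapsto\rho(Z)$ is an
isomorphism, it computes the affine quiver variety, invokes Crawley-Boevey's
connectedness theorem \cite{CB}, and uses the symplectic structures on both
sides. Later treatments place the result in larger theories. Nakajima \cite{Na3}
gives an ADHM description of framed torsion free sheaves on ALE spaces. Bellamy
and Craw \cite{BC} determine all projective crepant resolutions of
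$S^n(X/\Gamma)$ by an \'etale local study of wall-crossing, and \cite{CW} builds
on this. Bertsch and Wye \cite{BW} treat stacky resolutions by means of derived
equivalences.

We keep Kuznetsov's map $Z\mapsto\rho(Z)$ and write down its inverse. Suppose that
$E\subset\C[X]$ is a copy of $R$ which trivializes the tautological bundle of
$X_\Gamma$ near~$Z$. Then $\rho(Z)$ is a pair of block matrices on
$E\otimes\C[Z]$, whose blocks are the operators of multiplication by affine
coordinates on a chart of~$X_\Gamma$. Stability can be read off at once.
Conversely, every semistable representation has such a block form. Its blocks
commute and satisfy the equations of the chart because they do so on a dense set,
and the required density follows from one computation with the Liouville form.
Beyond textbook algebraic geometry we use only the existence of Hilbert schemes
and the construction of quiver varieties as quotients (Theorem~\ref{git}). In
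particular, we need no derived categories, monads, root systems or connectedness
theorem. Nor do we need to know in advance that $X_\Gamma^{[n]}$ is smooth,
irreducible or symplectic. The case $n=1$ is proved along the way.

Several ingredients have precedents. Lemma~\ref{rankone} and its proof are
Nakajima's \cite{Na2}. The density statement, Proposition~\ref{dense}, also
follows from Gan and Ginzburg's description of the components of the zero fibre of
the moment map \cite[\S3]{GG}, which for $\Gamma\ne1$ relies on \cite{CB}. For the
vanishing of the arrow $j$ see also \cite{CY}. Our direct proof of density is in
the spirit of the results of \cite[\S12]{L} and \cite[\S2]{GG} that nilpotent
varieties are Lagrangian. The charts on $X_\Gamma$ are an equivariant form of the
usual charts on the Hilbert scheme of the plane \cite{H}. A matrix description
glued from charts was given in \cite{BBLR} for the Hilbert schemes of the total
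spaces of $\CO_{\mathbb{P}^1}(-m)$, which includes the case $\Gamma=\{\pm1\}$.

Section~2 fixes the definitions, section~3 proves the density statement, and
section~4 constructs the two isomorphisms.

\section{Quiver varieties}

All schemes are over $\C$, and a point means a closed point.

\subsection*{Equivariant matrices}

We use the standard equivariant description of representations of the framed
McKay quiver \cite{Kr,Na2}. Put $N=|\Gamma|$ and $V=R^{\oplus n}$, and let
$L\subset\C[X]$ be the span of the coordinates $x,y$. A linear map
$L\otimes V\to V$ is a pair of operators $B_1,B_2$, corresponding to $x,y$. On the
space
$$
\widehat\BM=\Hom(L\otimes V,V)\oplus V\oplus V^*
$$
of quadruples $\rho=(B_1,B_2,i,j)$ define
$$
\lambda=\Tr(B_2\,dB_1)+j\,di,\qquad \omega=d\lambda,\qquad
\mu(\rho)=[B_1,B_2]+ij .
$$
An element $h\in GL(V)$ acts by $h\rho=(hB_1h^{-1},hB_2h^{-1},hi,jh^{-1})$.

Since $\Gamma\subset SL_2(\C)$, the natural action of $\Gamma$ on $\widehat\BM$
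preserves the symplectic form~$\omega$. Hence $\omega$ is nondegenerate on the
fixed subspace $\BM=\widehat\BM^\Gamma$. This subspace is Nakajima's
$\BM(n\bv^0,\bw^0)$. The group $G=GL_\Gamma(V)$ acts on it with moment map
$\mu:\BM\to\End_\Gamma(V)$, and $\mu^{-1}(0)$ will always denote the
scheme-theoretic fibre in~$\BM$. As $L\otimes R\cong R^{\oplus2}$, we have
\begin{equation}\label{dims}
\dim\End_\Gamma(V)=n^2N,\qquad \dim\BM=2n^2N+2n .
\end{equation}

\subsection*{Stability and the quotient}

A \emph{submodule} of $\rho\in\BM$ is a subspace $U\subset V$ preserved by
$\Gamma$, $B_1$ and $B_2$. The point $\rho$ is \emph{$\zeta$-semistable} if its
submodules satisfy
\begin{align}
U\subset\Ker j\ &\Longrightarrow\ \zeta(U)\ge0,\label{s1}\\
i\in U\ &\Longrightarrow\ \zeta(U)\ge\zeta(V)=n\,\zeta(R).\label{s2}
\end{align}
It is \emph{$\zeta$-stable} if, in addition, \eqref{s1} is strict for $U\ne0$ and
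\eqref{s2} is strict for $U\ne V$. This is King's stability for the framed quiver,
with the signs of \cite{Ku}. Only finitely many rational linear forms in $\zeta$
occur here, so every real $\zeta$ gives the same notions as some rational one.

The following summarizes the algebraic construction of quiver varieties
\cite{Ki,Na1}.

\begin{theorem}\label{git}
The $\zeta$-semistable points form an open subscheme
$\Lambda_\zeta\subset\mu^{-1}(0)$, which has a quasi-projective good quotient
$\FM_\zeta$ by~$G$. If all points of $\Lambda_\zeta$ are stable, then
$\Lambda_\zeta$ is smooth, $\Lambda_\zeta\to\FM_\zeta$ is a principal $G$-bundle,
and $\FM_\zeta$ is smooth and symplectic of pure dimension $\dim\BM-2\dim G=2n$.
\end{theorem}

Smoothness holds because a stable point has trivial stabilizer, so that $\mu$ is a
submersion there. Nothing is asserted about connectedness. The quotient
$\FM_\zeta$ is the quiver variety $\FM_{(0,\zeta)}(n\bv^0,\bw^0)$, regarded as an
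algebraic variety; for its identification with the hyper-K\"ahler quotient see
\cite{Ki,Na1,Na3}.

We shall also consider families. These are vector bundles on a scheme $T$, with a
fibrewise $\Gamma$-action of type $V$, carrying equivariant data $(B_1,B_2,i,j)$
with $\mu=0$. Trivializing locally, we see that a family with semistable fibres
defines a morphism $T\to\FM_\zeta$.

\section{The zero fibre of the moment map}

\subsection*{Triangular form}

For $\rho\in\mu^{-1}(0)$ let $V'\subset V$ be the span of the vectors $wi$, where
$w$ runs over all words in $B_1,B_2$. It is the smallest submodule containing~$i$.

\begin{lemma}[{\cite[Lemma 2.9]{Na2}}]\label{rankone}
We have $j(V')=0$. Consequently $B_1$ and $B_2$ commute on $V'$ and on $V/V'$.
\end{lemma}

\begin{proof}
We show that $jwi=0$, assuming this for all shorter words. The identity
$jw'[B_1,B_2]w''i=-(jw'i)(jw''i)$ shows that $jwi$ does not change when the
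letters of $w$ are permuted. If $B_1$ occurs $p$ times in $w$ and $B_2$ occurs $q$
times, then
$$
0=\Tr\bigl([B_1^{p+1},B_2]B_2^q\bigr)
=-\sum_{r=0}^p jB_1^{p-r}B_2^qB_1^r\,i=-(p+1)\,jwi .
$$
Thus $[B_1,B_2]=-ij$ vanishes on $V'$, and its image lies in $V'$.
\end{proof}

So $V'\oplus V/V'$ is an equivariant $\C[X]$-module. Its support, counted with
multiplicities, is a $\Gamma$-invariant collection of $nN$ points of $X$, which we
call the \emph{spectrum} of~$\rho$. By the Jordan--H\"older theorem, in any basis
which makes $B_1$ and $B_2$ upper triangular, the spectrum is the list of pairs
$(x_a,y_a)$ of their diagonal entries.

\subsection*{The generic spectrum}

A nontrivial element of finite order in $SL_2(\C)$ does not have the
eigenvalue~$1$, so every orbit in $X\setminus\{0\}$ has $N$ points. We call the
spectrum \emph{simple} if it contains $n$ distinct such orbits. It is then their
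union, with all multiplicities equal to one.

\begin{proposition}\label{dense}
The points with simple spectrum are dense in $\mu^{-1}(0)$.
\end{proposition}

\begin{proof}
Suppose that a nonempty open subset $Y\subset\mu^{-1}(0)$ contains no such point.
Give $Y$ the reduced structure, and shrink it to be smooth and irreducible. Since
$\mu^{-1}(0)$ is given by $n^2N$ equations, $Y$ has codimension at most $n^2N$
in~$\BM$. Restriction to a subspace of codimension $c$ lowers the rank of a skew
form by at most~$2c$. By \eqref{dims}, therefore, $\omega|_Y$ has rank at least
$2n$ everywhere.

Fix a basis of $V$. Let $T_s\subset\widehat\BM$ be the linear subspace on which
$B_1,B_2$ are upper triangular, $i$ lies in the span of the first $s$ basis
vectors, and $j$ vanishes on this span. In terms of the diagonal entries,
\begin{equation}\label{diag}
\lambda|_{T_s}=\sum_{a=1}^{nN}y_a\,dx_a .
\end{equation}
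By Lemma~\ref{rankone}, each point of $Y$ is moved into some $T_s$ by an element
of $GL(V)$, which need not commute with~$\Gamma$. So for some $s$ the closed set
$$
\{(\rho,h)\in Y\times GL(V)\mid h\rho\in T_s\}
$$
dominates $Y$. By generic smoothness it contains a nonempty smooth locally closed
subvariety $\widetilde Y$ such that the projection $p:\widetilde Y\to Y$ is a
submersion. Put $q(\rho,h)=h\rho$ and $\xi=h^{-1}dh$. On $\widetilde Y$ we have
$$
q^*\lambda-p^*\lambda=\Tr\bigl(B_2[\xi,B_1]\bigr)+j\xi i
=\Tr\bigl(\xi\,\mu(\rho)\bigr)=0 .
$$
Let $\sigma:\widetilde Y\to X^{nN}$ record the diagonal entries of $h\rho$.
Differentiating and using \eqref{diag}, we get
$$
p^*\omega=\sigma^*\Bigl(\sum_a dy_a\wedge dx_a\Bigr).
$$
Hence $d\sigma$ has rank at least $2n$. But no spectrum on $Y$ is simple, so the
nonzero members of each tuple $\sigma(\rho,h)$ lie in at most $n-1$ orbits. Such
tuples form a finite union of linear subspaces of dimension at most $2n-2$. This
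is a contradiction.
\end{proof}

\subsection*{Semistable points}

If $\rho\in\mu^{-1}(0)$ has $j=0$, then $V$ itself is an equivariant
$\C[X]$-module. We call $\rho$ \emph{split} if $j=0$ and this module is isomorphic
to $\C[O_1]\oplus\dots\oplus\C[O_n]$ for some orbits
$O_a\subset X\setminus\{0\}$.

\begin{corollary}\label{split}
If $\zeta(R)>0$, then the split points are dense in $\Lambda_\zeta$. Every point
of $\Lambda_\zeta$ has $j=0$ and admits a flag of submodules
$0=F_0\subset F_1\subset\dots\subset F_n=V$ with $F_a/F_{a-1}\cong R$ as
representations of $\Gamma$.
\end{corollary}

\begin{proof}
Let $\rho\in\Lambda_\zeta$ have simple spectrum. Then the cyclic module $V'$ is
the ring of functions on a union of $m\le n$ of the orbits in the spectrum. So
$\zeta(V')=m\,\zeta(R)$, and \eqref{s2} gives $m=n$. Thus $V'=V$, and $\rho$ is
split by Lemma~\ref{rankone}. Such points are dense in the open set
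$\Lambda_\zeta$ by Proposition~\ref{dense}.

The other two assertions hold at split points, and both are closed conditions. For
the last one, this is because the $\Gamma$-invariant flags with quotients $R$ form
a projective variety, namely a product of partial flag varieties.
\end{proof}

\section{Identification with Hilbert schemes}

\subsection*{The equivariant Hilbert scheme}

We first recall the usual argument for the positive cone.

\begin{theorem}[\cite{VV,W,Ku}]\label{plus}
If $\zeta\in\cplus$, then all points of $\Lambda_\zeta$ are stable and
$\FM_\zeta\cong X^{\Gamma[n]}$.
\end{theorem}

\begin{proof}
We have $0<\zeta(U)<\zeta(V)$ for every submodule $U\ne0,V$. So semistability and
stability both mean that $V'=V$. In particular $\Lambda_\zeta$ is smooth, and $j$
vanishes identically on it by Lemma~\ref{rankone}. The kernels of the surjections
$\C[X]\to V$, $f\mapsto f(B_1,B_2)i$, give a $G$-invariant morphism
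$\Lambda_\zeta\to X^{\Gamma[n]}$, which descends to~$\FM_\zeta$. The inverse is
given by the family of spaces $\C[X]/I$ with $(B_1,B_2,i,j)=(x,y,1,0)$.
\end{proof}

For $n=1$ we recover the well-known model of the minimal resolution.

\begin{corollary}[\cite{Kr,IN}]\label{surface}
We have $X^{\Gamma[1]}\cong X_\Gamma$.
\end{corollary}

\begin{proof}
By Theorems~\ref{git} and~\ref{plus} and Corollary~\ref{split}, $X^{\Gamma[1]}$ is
a smooth symplectic surface in which the orbits in $X\setminus\{0\}$ are dense. An
invariant polynomial is congruent to a constant modulo any $I\in X^{\Gamma[1]}$,
and this defines a morphism $X^{\Gamma[1]}\to X/\Gamma$. It is projective, since
$X^{\Gamma[1]}$ is closed in the relative Grassmannian of rank $N$ quotients of
the finite $\C[X]^\Gamma$-module $\C[X]$. It is bijective away from the origin, so
it is a resolution. The canonical class is trivial, so there are no
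$(-1)$-curves.
\end{proof}

From now on we regard points of $X_\Gamma$ as ideals $I\subset\C[X]$. We write
$\CV$ for the tautological bundle on $X_\Gamma$, with fibres $\C[X]/I\cong R$.

\subsection*{Affine charts on $X_\Gamma$}

Define a \emph{frame} to be a subrepresentation $E\subset\C[X]$ with $E\cong R$
and $1\in E$. Thus $E^\Gamma=\C\cdot1$. Consider the open set
$$
X_E=\{I\in X_\Gamma\mid E\to\C[X]/I\text{ is bijective}\}.
$$
Over $X_E$ we have $\CV=E\otimes\CO$. Once a basis of $E$ is fixed, multiplication
by $x$ and $y$ on $\CV$ is given by $N\times N$ matrices $b_1,b_2$ of regular
functions on~$X_E$.

\begin{lemma}\label{charts}
$(i)$ The set $X_E$ is affine, and the entries of $b_1,b_2$ generate the algebra
$\C[X_E]$.

\noindent$(ii)$ Every finite subset of $X_\Gamma$ is contained in some $X_E$.
\end{lemma}

\begin{proof}
$(i)$ The pair $(b_1,b_2)$ maps $X_E$ to the closed subscheme of
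$\Hom_\Gamma(L\otimes E,E)$ given by the equations
$$
[b_1,b_2]=0,\qquad e(b_1,b_2)1=e\quad\text{for all }e\in E .
$$
Over this subscheme, $f\mapsto f(b_1,b_2)1$ is a family of equivariant projections
$\C[X]\to E$ whose kernels are ideals. These kernels define the inverse morphism.

$(ii)$ Given $I_1,\dots,I_m$, choose a finite-dimensional subrepresentation
$P\subset\C[X]$ which contains $1$ and surjects onto each $\C[X]/I_a$. Fix
$0\ne r\in R^\Gamma$. The equivariant maps $R\to P$ sending $r$ to $1$ form an
affine space. For each $a$, those inducing a bijection $R\to\C[X]/I_a$ form an
open subset, which is nonempty by complete reducibility. Take for $E$ the image of
a map lying in all these subsets.
\end{proof}

\subsection*{The Hilbert scheme of the resolution}

Following \cite{Ku}, we attach to a subscheme $Z\subset X_\Gamma$ of length $n$
the quadruple $\rho(Z)=(x,y,1,0)$ on the space $H^0(Z,\CV|_Z)$. By
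Lemma~\ref{charts}, $Z$ lies in some chart $X_E$, and then
\begin{equation}\label{rhoz}
\rho(Z)=(b_1,\,b_2,\,1\otimes1,\,0)\quad\text{on}\quad E\otimes\C[Z]\cong V .
\end{equation}
Here a polynomial $e\in E$ sends $1\otimes f$ to $e\otimes f$. The same formulas
apply to flat families of subschemes.

\begin{theorem}\label{minus}
If $\zeta\in\cminus(n-1)$, and in particular if $\zeta\in\cminus(n)$, then
$Z\mapsto\rho(Z)$ is an isomorphism of schemes $X_\Gamma^{[n]}\to\FM_\zeta$.
\end{theorem}

Fix such a $\zeta$ and write $\Lambda=\Lambda_\zeta$. The hypothesis says that
$\zeta(R)>0$ and that, for any representation $D$ of $\Gamma$,
\begin{equation}\label{gap}
D\ne0,\ D^\Gamma=0\quad\Longrightarrow\quad\zeta(D)>(n-1)\,\zeta(R).
\end{equation}
The proof uses three lemmas.

\begin{lemma}\label{stable}
The quadruple $\rho(Z)$ is $\zeta$-stable.
\end{lemma}

\begin{proof}
Use \eqref{rhoz}. Let $U$ be a submodule, and write $U^\Gamma=1\otimes M$ with
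$M\subset\C[Z]$. Applying the polynomials $e\in E$, we see that
$E\otimes M\subset U$. The quotient $D=U/(E\otimes M)$ has no invariants, and
$$
\zeta(U)=\dim M\cdot\zeta(R)+\zeta(D).
$$
By \eqref{gap} this is positive if $U\ne0$. Now let $i\in U$, so that $1\in M$. If
$D\ne0$, then \eqref{gap} gives $\zeta(U)>n\,\zeta(R)$, as required. If $D=0$,
then $b_1,b_2$ preserve $E\otimes M$, so their entries preserve~$M$. By
Lemma~\ref{charts}$(i)$, $M$ is an ideal of $\C[Z]$. It contains $1$, so $U=V$.
\end{proof}

By Corollary~\ref{split}, the operators $B_1,B_2$ commute at every point
$\rho\in\Lambda$. For a frame $E$, let $\Lambda_E\subset\Lambda$ be the
$G$-invariant open set where the equivariant map
$$
\phi:E\otimes V^\Gamma\to V,\qquad e\otimes v\mapsto e(B_1,B_2)v,
$$
is bijective.

\begin{lemma}\label{cover}
The sets $\Lambda_E$ cover $\Lambda$.
\end{lemma}

\begin{proof}
Take $\rho\in\Lambda$ and a flag $F_\bullet$ as in Corollary~\ref{split}. For
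$1\le a\le n$ consider the submodule $U=F_{a-1}+\C[X]\cdot F_a^\Gamma$ of~$F_a$.
The quotient $F_a/U$ has no invariants. If it is nonzero, then \eqref{gap} gives
$$
\zeta(U)=a\,\zeta(R)-\zeta(F_a/U)<(a-n+1)\,\zeta(R).
$$
For $a<n$ this contradicts \eqref{s1}, since $j=0$. For $a=n$ it contradicts
\eqref{s2}, since $i\in V^\Gamma\subset U$.

So each $F_a/F_{a-1}$ is generated by its invariant line, and is therefore
isomorphic to $\C[X]/I_a$ for some $I_a\in X_\Gamma$. Choose $E$ with
$I_1,\dots,I_n\in X_E$. Then $\phi$ maps $E\otimes F_a^\Gamma$ into $F_a$, and on
successive quotients it induces the bijections $E\to\C[X]/I_a$. Hence $\phi$ is
bijective.
\end{proof}

For $\rho\in\Lambda_E$ and $\nu=1,2$, regard the operator
$\beta_\nu=\phi^{-1}B_\nu\phi$ on $E\otimes V^\Gamma$ as an $N\times N$ matrix
with entries in $\End(V^\Gamma)$.

\begin{lemma}\label{blocks}
Let $\rho\in\Lambda_E$. Sending each entry of $b_\nu$ to the corresponding entry
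of $\beta_\nu$ makes $V^\Gamma$ a $\C[X_E]$-module generated by~$i$. The
annihilator of $i$ defines a subscheme $Z_\rho\subset X_E$ of length $n$, and
$\rho\cong\rho(Z_\rho)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{charts}$(i)$, the module structure exists provided that every
noncommutative polynomial relation among the entries of $b_1,b_2$, commutativity
included, holds for the entries of $\beta_1,\beta_2$. This is a closed condition
on $\rho\in\Lambda_E$, so by Corollary~\ref{split} it suffices to check it when
$V=\bigoplus_a\C[O_a]$. In that case the units of the summands form a basis of
$V^\Gamma$, and $\phi$ is the direct sum of the restriction maps $E\to\C[O_a]$.
Hence each $O_a$ is a point of $X_E$, and the entry of $\beta_\nu$ corresponding
to an entry $f$ of $b_\nu$ is $\operatorname{diag}(f(O_1),\dots,f(O_n))$.
Evaluation at points preserves all relations, so the condition holds.

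Now let $\rho\in\Lambda_E$ be arbitrary, and put $M=\C[X_E]\cdot i$. Then
$U=\phi(E\otimes M)$ is a submodule containing $i$, with
$\zeta(U)=\dim M\cdot\zeta(R)$. By \eqref{s2} we get $\dim M=n$, that is,
$M=V^\Gamma$. Thus $V^\Gamma\cong\C[Z_\rho]$, with $i$ corresponding to $1$, and
$\phi$ is an isomorphism from the quadruple \eqref{rhoz} for $Z_\rho$ to~$\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{minus}]
By Lemma~\ref{stable}, the family $\rho(Z)$ defines a morphism
$g:X_\Gamma^{[n]}\to\FM_\zeta$. The three lemmas together show that every point of
$\Lambda$ is stable. So $\Lambda$ and $\FM_\zeta$ are smooth by
Theorem~\ref{git}, and in particular reduced. The equations $j=0$ and
$[B_1,B_2]=0$ and the relations in Lemma~\ref{blocks}, which we checked at points,
therefore hold identically. Thus $V^\Gamma\otimes\CO_{\Lambda_E}$ is a flat family
of $\C[X_E]$-modules generated by~$i$, and $\rho\mapsto Z_\rho$ is a morphism. It
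is $G$-invariant, so it descends to
$$
f_E:\Lambda_E/G\to X_E^{[n]} .
$$

Lemma~\ref{blocks} gives $g\circ f_E=\mathrm{id}$, since $\Lambda_E/G$ is reduced.
Conversely, for the quadruple \eqref{rhoz}, over any base, $\phi$ is the identity
and the entries of $\beta_\nu$ act as multiplication by those of~$b_\nu$. Hence
$g$ maps $X_E^{[n]}$ into $\Lambda_E/G$, and $f_E\circ g=\mathrm{id}$ there.

So $g$ restricts to an isomorphism of open subschemes
$X_E^{[n]}\to\Lambda_E/G$ for every frame~$E$. These open sets cover the source by
Lemma~\ref{charts}$(ii)$ and the target by Lemma~\ref{cover}. Finally, $g$ is
injective, because any two points of $X_\Gamma^{[n]}$ lie in a common $X_E^{[n]}$,
again by Lemma~\ref{charts}$(ii)$. Hence $g$ is an isomorphism.
\end{proof}

\end{document}
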